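\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\bf On Finsler Metrics of Maximal Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the maximal diameter theorems of Toponogov and Cheng fail for smooth Finsler metrics. Every sphere ${\rm S}^n$, $n\geq 2$, carries non-reversible metrics, arbitrarily close to the round one, with diameter $\pi$ and non-constant flag curvature $K\geq 1$. In contrast, a real analytic Finsler metric with $K\geq 1$ and diameter $\pi$ has $K=1$ everywhere. No condition on the S-curvature is imposed.
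\end{abstract}

\section{Introduction}

Let $(M,F)$ be a connected, forward complete Finsler manifold of dimension $n\geq 2$ with ${\bf Ric}\geq n-1$. By Auslander's extension of Myers' theorem \cite{Au}\cite{BCS}, $M$ is compact and $d(p,q)\leq\pi$ for all $p,q$. We say that $F$ has {\it maximal diameter} if $d(p,q)=\pi$ for some ordered pair $(p,q)$. Throughout, Finsler metrics are $C^\infty$ and strongly convex on all of $TM-\{0\}$, and they need not be reversible.

A Riemannian metric of maximal diameter is the round metric on ${\rm S}^n$. This was proved by V.~A. Toponogov \cite{To} when the sectional curvature is at least $1$, and by S.-Y. Cheng \cite{Ch} in general. For Finsler metrics the conclusion has to be weakened, since there are non-Riemannian metrics of constant flag curvature $K=1$ on spheres \cite{Br}. The {\it maximal diameter problem} asks whether a Finsler metric of maximal diameter must have $K=1$, either under the Ricci bound or under the stronger bound $K\geq 1$.

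Affirmative answers are known under additional hypotheses. C.-W. Kim and J.-W. Yim \cite{KY} treated reversible metrics with vanishing S-curvature. S. Yin and Q. He \cite{YH} removed reversibility, but they assume a lower bound for a weighted Ricci curvature and a condition on the measure. They conclude that $K=1$, that the S-curvature vanishes, and that $M$ is homeomorphic to ${\rm S}^n$. Boonnam-Hama-Sabau \cite{BHS} raised the problem of extending Toponogov's theorem and dealt with Berwald metrics. In all these results, non-Riemannian quantities are restricted by the hypotheses.

Here we assume only the curvature bound. The answer then turns out to be negative, even when $K\geq1$.

\begin{thm}\label{thm1}
For every $n\geq 2$ there is a family of $C^\infty$ Finsler metrics $F_\e$ on ${\rm S}^n$, $0<\e<\e_0$, converging smoothly to the round metric as $\e\to0$, with the following properties.

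(i) The geodesics of $F_\e$ are the great circles, as point sets.

(ii) The flag curvature satisfies $K\geq1$, and it is not constant.

(iii) $d(x,-x)=\pi$ for all $x$ in a non-empty open set.
\end{thm}

The metrics $F_\e$ are explicit, rotationally symmetric and non-reversible. They agree with the round metric near both poles, so they are not real analytic. Our second theorem shows that this cannot be avoided.

\begin{thm}\label{thm2}
Let $F$ be a real analytic Finsler metric of maximal diameter with $K\geq1$. Then $K=1$ everywhere.
\end{thm}

Theorems \ref{thm1} and \ref{thm2} answer the question for general Finsler metrics with $K\geq 1$: rigidity is false in the smooth category and true in the analytic one. The conclusion about the underlying manifold needs neither analyticity nor a flag curvature bound.

\begin{thm}\label{thm3}
A Finsler $n$-manifold of maximal diameter is diffeomorphic to the standard sphere ${\rm S}^n$.
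\end{thm}

For metrics of constant curvature, compare \cite{Sh1}.

\bigskip

The proofs of the first two theorems rest on ordinary differential equations along geodesics. For Theorem \ref{thm1} we use the equation relating two metrics with the same geodesics, in the form given by Z. Shen \cite{Sh2}. It reduces $K\geq1$ to a linear differential inequality on great circles. For Theorem \ref{thm2} we use the equation for the Cartan torsion which underlies Akbar-Zadeh's rigidity theorems \cite{AZ}. After repeated differentiation transverse to the geodesic flow, it produces bounded monotone quantities.

We prove Theorem \ref{thm3} in \S 3, Theorem \ref{thm2} in \S 4 and Theorem \ref{thm1} in \S 5. The last section is independent of \S 3 and \S 4.

\section{Preliminaries}

For the standard facts in this section, see \cite{BCS}\cite{ChSh}\cite{Sh3}.

Let $g_y$ be the fundamental tensor of $F$, let $C_{ijk}={1\over2}\pa g_{ij}/\pa y^k$ be the Cartan torsion, and let ${\bf R}_y$ be the Riemann curvature. We write $SM$ for the unit sphere bundle, $S_x$ for its fiber at $x$, $\phi_t$ for the geodesic flow and $X$ for its generator. Let $E\to SM$ be the bundle whose fiber at $y$ is the $g_y$-orthogonal complement of $y$. Since $E_y=T_yS_x$, each $S_x$ is a Riemannian manifold.

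Every $e\in E_y$ has a horizontal lift $e^h$ and a vertical lift $e^v$ in $T_y(SM)$. A prime denotes covariant differentiation along geodesics. If $J$ is a Jacobi field with values in $E$, so that $J''+{\bf R}J=0$, then
\be
d\phi_t\big(J(0)^h+J'(0)^v\big)=J(t)^h+J'(t)^v .\label{flow}
\ee

Put
\[ \rho_y(w):={\bf R}_y(w)-\big(F^2(y)\,w-g_y(y,w)\,y\big). \]
On $SM$ we regard $\rho$ as a self-adjoint endomorphism of $E$. Then $K\geq1$ means $\rho\geq0$, and $K=1$ means $\rho=0$.

Denote the horizontal and vertical derivatives of the Berwald connection by a bar and a dot. We need two consequences of the Bianchi identities:
\begin{gather*}
R^i_{k|l}-R^i_{l|k}={1\over3}\big(R^i_{k\cdot l}-R^i_{l\cdot k}\big)_{|m}\,y^m,\\
C''(e,e,e)+C(e,e,{\bf R}e)=-g({\bf R}_{\cdot e}\,e,e).
\end{gather*}
The tensor ${\bf R}-\rho$ and its vertical derivative are horizontally parallel. Moreover $g(({\bf R}-\rho)_{\cdot e}\,e,e)=0$ for $e\in E$. Hence, on $SM$ and for $e,f\in E$,
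\begin{gather}
\rho_{|f}\,e-\rho_{|e}\,f={1\over3}B'(e,f),\qquad B(e,f):=\rho_{\cdot f}\,e-\rho_{\cdot e}\,f,\label{B1}\\
(C''+C)(e,e,e)=-g(\rho_{\cdot e}\,e,e)-C(e,e,\rho e).\label{B2}
\end{gather}

\bigskip

Let $F^*$ be the dual norm. For a function $b$ with $db\neq0$ and gradient $\nabla b$, set
\[ \Q(b):=g^{ij}(\nabla b)\Big({\pa^2b\over\pa x^i\pa x^j}-\Gamma^k_{ij}(\nabla b){\pa b\over\pa x^k}\Big), \]
where $\Gamma^k_{ij}$ are the coefficients of the Chern connection. This quasilinear elliptic operator involves no volume form. If $F^*(db)=1$, the integral curves of $\nabla b$ are unit speed geodesics and $\Q(b)={\rm tr}\,U$. Here $U$ is the shape operator of the level sets in the metric $g_{\nabla b}$. It is self-adjoint and satisfies
\be
U'+U^2+{\bf R}=0.\label{Ricc}
\ee
If ${\bf Ric}\geq n-1$, the trace of (\ref{Ricc}) gives the comparison inequalities
\be
\begin{array}{ll}
\Q(b)\leq(n-1)\cot b & \ \ {\rm for}\ \ b=d(x,\cdot),\\[2pt]
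\Q(b)\geq(n-1)\cot b & \ \ {\rm for}\ \ b=\pi-d(\cdot,x).
\end{array}\label{comp}
\ee
They hold away from $x$ and from its forward, respectively backward, cut locus.

\bigskip

Finally we recall the case of metrics whose geodesics are great circles. Part (i) below is Rapcs\'ak's criterion \cite{Ra}. Both parts are special cases of the formulas in \cite[\S\S 2--3]{Sh2}.

\begin{lem}\label{proj}
Let $F$ be a Finsler metric on the unit sphere, and let a semicolon denote horizontal differentiation with respect to the round metric.

(i) The geodesics of $F$ are the great circles if and only if
\be
{\pa F_{;k}\over\pa y^l}\,y^k-F_{;l}=0.\label{Rap}
\ee

(ii) In this case $K$ depends only on the flag pole. If $c(t)$ is a great circle of round speed one and $F(t):=F(\dot c(t))$, then
\be
K F^4=F^2+{3\over4}\,(F')^2-{1\over2}\,FF''.\label{Kproj}
\ee
\end{lem}

\section{Metrics of Maximal Diameter}

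In this section ${\bf Ric}\geq n-1$ and $d(p,q)=\pi$. The first lemma adapts the maximum principle argument familiar from Riemannian geometry \cite{Es}.

\begin{lem}\label{radial}
Every unit speed geodesic from $p$ reaches $q$ at time $\pi$, and $\rho=0$ along it for $0\leq t\leq\pi$. The map $\Phi:=\phi_\pi:S_p\to S_q$ is a Riemannian isometry.
\end{lem}
{\it Proof}: Let $r=d(p,\cdot)$ and $s=\pi-d(\cdot,q)$. By the triangle inequality, $w:=r-s\geq0$. The set
\[ \Omega:=\{y\in S_p:\ \exp_p(\pi y)=q\} \]
is closed and non-empty. Take $y_0\in\Omega$ and let $z=\exp_p(\pi y_0/2)$. Since $z$ is an interior point of a minimal geodesic from $p$ to $q$, both $r$ and $s$ are smooth near $z$, and $w(z)=0$. Subtracting the two inequalities in (\ref{comp}) gives, near $z$,
\[ g^{ij}(\nabla r)\,{\pa^2w\over\pa x^i\pa x^j}\leq {\rm const}\cdot(|dw|+w). \]
By the strong maximum principle, $w=0$ near $z$.

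Thus, for $y$ close to $y_0$, the segment from $p$ to $\exp_p(\pi y/2)$ can be continued to a path of total length $\pi$ ending at $q$. This path is minimal, so it is an unbroken geodesic and $y\in\Omega$. As $S_p$ is connected, $\Omega=S_p$.

It follows that $r=s$, and that this function is smooth on $M-\{p,q\}$. By (\ref{comp}), ${\rm tr}\,U=(n-1)\cot r$. The trace of (\ref{Ricc}) now reads
\[ |U-\cot r\cdot{\rm Id}|^2+{\bf Ric}-(n-1)=0. \]
So $U=\cot r\cdot{\rm Id}$, and (\ref{Ricc}) gives $\rho=0$. The Jacobi fields in $E$ vanishing at $p$ are therefore $\sin t\cdot e(t)$ with $e$ parallel. By (\ref{flow}), $d\Phi(e(0))=-e(\pi)$. Hence $\Phi$ is an injective local isometry between compact connected manifolds, and so an isometry.
\qed

\bigskip

We shall use the following theorem of Hilbert on the linearized Minkowski problem; see \cite{KM}\cite{Mi}. Let $S^*_p=\{F^*=1\}\subset T^*_pM$. Extend a smooth function $\varphi$ on $S_p^*$ to be positively homogeneous of degree one, and put
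\[ L\varphi:=g_{ij}\,{\pa^2\varphi\over\pa\xi_i\pa\xi_j}, \]
where $(g_{ij})$ is the inverse of the Hessian of ${1\over2}F^{*2}$. {\it Then $L\varphi=0$ if and only if $\varphi$ is linear.}

\begin{lem}\label{linear}
$\Phi$ is the restriction of a linear isomorphism $T_pM\to T_qM$.
\end{lem}
{\it Proof}: Let $\Psi:S_p^*\to S_q^*$ correspond to $\Phi$ under the Legendre transformations. Use polar coordinates $(r,\xi)\in(0,\pi)\times S^*_p$ on $M-\{p,q\}$. Then $g_{\nabla r}=dr^2+\sin^2r\cdot h$, where $h$ is the metric of $S_p\cong S^*_p$.

Linearize $b\mapsto\Q(b)-(n-1)\cot b$ at $b=r$, apply the result to functions of $\xi$ alone, and evaluate at $r=\pi/2$. We obtain an operator
\[ \tilde L=\Delta_h+(\mbox{a vector field})+(n-1) \]
on $S^*_p$.

At each point with $r=\pi/2$, the first inequality in (\ref{comp}) holds for all $x$ near $p$, with equality at $x=p$. Differentiate with respect to $x$ in a direction $w\in T_pM$. The first variation of $d(x,\cdot)$ is $-\xi(w)$. Hence $\tilde L$ annihilates all linear functions.

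The operators $L$ and $\tilde L$ have the same principal symbol, and $L1=\tilde L1=n-1$. So $L-\tilde L$ is a vector field which annihilates all linear functions. Therefore $\tilde L=L$.

Now differentiate the second inequality in (\ref{comp}) at $x=q$, in a direction $w\in T_qM$. The first variation of $\pi-d(\cdot,x)$ is $-\Psi(\xi)(w)$, so this function also lies in the kernel of $L$. By Hilbert's theorem, $\Psi$ is linear. It maps $S_p^*$ onto $S_q^*$, and so $\Phi$ is the restriction of its inverse transpose.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm3}}: Let ${\rm B}\subset T_pM$ be the closed unit ball. Write $c_y$ for the geodesic with $\dot c_y(0)=y$. Exponential maps are $C^1$ at the origin, and $\Phi$ is linear. Hence
\[ y\mapsto c_y(\pi/2),\qquad y\mapsto c_{\Phi y}(-\pi/2) \]
are $C^1$ diffeomorphisms of ${\rm B}$ onto $\{r\leq\pi/2\}$ and $\{r\geq\pi/2\}$ respectively. They agree on $\pa{\rm B}$. Thus $M$ is $C^1$ diffeomorphic to the double of ${\rm B}$, which is ${\rm S}^n$. Smooth manifolds which are $C^1$ diffeomorphic are diffeomorphic.
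\qed

\section{$K\geq 1$}

In this section $F$ is a smooth metric with $\rho\geq0$ on a compact manifold. We say that a tensor on $SM$ {\it vanishes to order $k$} at a point if all its derivatives of order less than $k$ vanish there. Its $k$-th derivative at that point, written $D^k$, is then symmetric and independent of the connections used.

For $k\geq1$ define
\[ \A_k:=\{x\in M:\ \rho\ \mbox{vanishes to order $k$ at $\phi_t(y)$ for all $y\in S_x$, $t\geq0$}\}. \]
These sets are compact and decrease with $k$.

Let $x\in\A_1$. The Jacobi fields in $E$ vanishing at $x$ are $\sin t\cdot e(t)$ with $e$ parallel. So all unit speed geodesics from $x$ meet at time $\pi$ in one point $\sigma(x)$. As in Lemma \ref{radial}, $\phi_\pi:S_x\to S_{\sigma(x)}$ is an isometry. The map $\sigma$ is continuous, and $\sigma(\A_k)\subset\A_k$.

Now fix $x\in\A_k$ and $y\in S_x$. For a parallel section $e$ of $E$ along $\phi_t(y)$, put
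\[ Y_e=\sin t\; e^h+\cos t\; e^v,\qquad Z_e=\cos t\; e^h-\sin t\; e^v. \]
Both fields are invariant under $d\phi_t$, and
\be
e^h=\cos t\;Z_e+\sin t\;Y_e,\qquad e^v=-\sin t\;Z_e+\cos t\;Y_e.\label{hv}
\ee
The vectors $X$ and $Y_e$ are tangent to the immersion $(t,y)\mapsto\phi_t(y)$ of $[0,\infty)\times S_x$, along which $D^{k-1}\rho=0$. Hence $D^k\rho$ vanishes whenever one of its $k$ arguments is $X$ or some $Y_e$. So $D^k\rho$ is determined by the functions
\[ T(a_1,\dots,a_k;e,f)(t):=g\big(D^k\rho(Z_{a_1},\dots,Z_{a_k})\,e,\,f\big), \]
where $a_1,\dots,a_k,e,f$ are parallel. Write
\[ T_e(t):=T(e,\dots,e;e,e)(t). \]
Up to the factor $k!$, this is the first possibly non-zero Taylor coefficient of the non-negative function $g(\rho e,e)$ along a curve with velocity $Z_e$. Thus
\be
T_e(t)\geq0.\label{pos}
\ee

\begin{lem}\label{sym}
$T$ is symmetric in all its $k+2$ arguments.
\end{lem}
{\it Proof}: $T$ is symmetric in the first $k$ arguments and in the last two. It remains to show that
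\[ A(t):=T(a_1,\dots,a_{k-1},f;e,w)-T(a_1,\dots,a_{k-1},e;f,w) \]
is zero.

The tensor $B$ in (\ref{B1}) vanishes to order $k-1$ along the orbit. Differentiate (\ref{B1}) in the directions $Z_{a_1},\dots,Z_{a_{k-1}}$ and pair the result with $w$. These directions are flow invariant and all lower derivatives of $B$ vanish, so this differentiation commutes with the prime. Using (\ref{hv}) we get
\[ \cos t\cdot A={1\over3}\,(-\sin t\cdot A)'. \]
Therefore $\sin^4t\cdot A(t)$ is constant. Since $A$ is smooth at $t=0$, the constant is zero.
\qed

\begin{lem}\label{bound}
There is a constant $c_k$, depending only on $k$ and $F$, such that for all $x\in\A_k$, $y\in S_x$ and unit $e$,
\[ \int_0^\infty\sin^2t\cdot T_e(t)\,dt\leq c_k. \]
\end{lem}
{\it Proof}: For $W=\lambda X+e^h+f^v\in T(SM)$, put $\zeta(W)=e+if\in E\otimes\mathbb{C}$. Define a Riemannian metric $G$ and a complex symmetric $3$-tensor $\Theta$ on $SM$ by
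\[ G(W,W)=\lambda^2+|e|^2+|f|^2,\qquad \Theta=(C+iC')(\zeta,\zeta,\zeta). \]
Below, $O(\rho)$ denotes a tensor on $SM$ depending linearly on $\rho$, with smooth coefficients.

Let $W$ be a flow invariant field along an arbitrary orbit. By (\ref{flow}), $\zeta(W)=J+iJ'$ for a Jacobi field $J$, so that
\[ \zeta(W)'=-i\,\zeta(W)-i\,\rho J. \]
Also $(C+iC')'=-i(C+iC')+i(C''+C)$. Together with (\ref{B2}), this gives the Lie derivatives
\begin{gather}
\Lie_XG=O(\rho),\label{LG}\\
\Lie_X\Theta+4i\,\Theta=-i\,g(\rho_{\cdot\zeta}\,\zeta,\zeta)+O(\rho).\label{LT}
\end{gather}

Let $\hat\nabla$ be the Levi-Civita connection of $G$. The commutator of $\Lie_X$ and $\hat\nabla$ is a contraction with $\hat\nabla\Lie_XG$. Consequently
\[ \Lie_X\hat\nabla^{k-1}\Theta-\hat\nabla^{k-1}\Lie_X\Theta \]
is a sum of terms, each containing a factor $\hat\nabla^j\Lie_XG$ with $j\leq k-1$. By (\ref{LG}) it vanishes along our orbit $\phi_t(y)$.

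Consider the function
\[ \mu(t):=\exp(4it)\,(\hat\nabla^{k-1}\Theta)(Z_e,\dots,Z_e). \]
Apply $\hat\nabla^{k-1}$ to (\ref{LT}) and evaluate on $Z_e$. On the right, the only surviving term is the one in which $\rho$ is differentiated $k$ times. We have $\zeta(Z_e)=\exp(-it)\,e$. By (\ref{hv}), the vertical derivative in the direction $e$ contributes the factor $-\sin t$. Hence
\[ \mu'(t)=\exp(4it)\cdot(-i)\exp(-3it)\cdot(-\sin t)\,T_e(t)=i\exp(it)\,\sin t\cdot T_e(t). \]
In particular,
\[ ({\rm Re}\,\mu)'=-\sin^2t\cdot T_e(t). \]
Since $G(Z_e,Z_e)=1$ and $SM$ is compact, $|\mu|\leq\max|\hat\nabla^{k-1}\Theta|$. The lemma follows by integration.
\qed

\begin{prop}\label{flat}
Let $F$ be a smooth Finsler metric with $K\geq1$ on a compact manifold. If $\A_1\neq\emptyset$, then $\bigcap_k\A_k\neq\emptyset$.
\end{prop}
{\it Proof}: By compactness, it suffices to show that $\A_k\neq\emptyset$ implies $\A_{k+1}\neq\emptyset$. For $x\in\A_k$ put
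\[ N(x):=\int\Big(\int_0^\pi\sin^2t\cdot T_e(t)\,dt\Big)\,d(y,e). \]
The outer integral is over the unit tangent bundle of the Riemannian manifold $S_x$, with its natural measure. The function $N$ is continuous on $\A_k$, and it is non-negative by (\ref{pos}).

The isometry $\phi_\pi:S_x\to S_{\sigma(x)}$ preserves these measures. Its differential sends $e(0)$ to $\tilde e(0)=-e(\pi)$. We have $Z_{\tilde e}(t)=Z_e(t+\pi)$, and hence $T_{\tilde e}(t)=T_e(t+\pi)$. So Lemma \ref{bound} gives
\[ \sum_{j=0}^\infty N(\sigma^jx)<\infty. \]

Let $z\in\A_k$ be a limit point of the sequence $\sigma^jx$. By continuity, $N(\sigma^lz)=0$ for all $l\geq0$. By (\ref{pos}), $T_e=0$ for every $e$ along every forward geodesic from $z$. Lemma \ref{sym} and polarization give $T=0$. Thus $D^k\rho=0$ along these geodesics, that is, $z\in\A_{k+1}$.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm2}}: Let $d(p,q)=\pi$ and $y\in S_p$. The function $t\mapsto|\rho|^2(\phi_t(y))$ is real analytic. By Lemma \ref{radial} it vanishes on $[0,\pi]$, hence for all $t$. So $p\in\A_1$. By Proposition \ref{flat}, the analytic tensor $\rho$ vanishes to infinite order at some point of the connected manifold $SM$. Therefore $\rho=0$.
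\qed

\section{Examples}

We now construct the metrics of Theorem \ref{thm1}. In this section lengths, angles and parallel transport refer to the round metric of ${\rm S}^n$, unless $F_\e$ is mentioned. In particular, $X$ is now the generator of the round geodesic flow.

Let $\delta=10^{-5}$. Choose a smooth function $v$ on $\mathbb{R}$ such that $v=0$ on $(-\infty,\delta]$, $v''$ is non-decreasing, and $v''=1$ on $[2\delta,\infty)$. For $0\leq\ell\leq1$ we have
\be
0\leq v\leq{1\over2},\qquad 0\leq v'\leq\ell v''\leq1,\qquad \ell v'\leq2v+2\delta v'.\label{v}
\ee
The last inequality is clear for $\ell\leq2\delta$. For $s=\ell-2\delta\geq0$, it follows from $v=a+bs+s^2/2$ with $a,b\geq0$.

Let $r$ be the distance from the north pole. For a unit vector $y$ not based at a pole, let $\alpha\in[0,\pi]$ be its angle with $\pa_r$. Define
\be
u(y):=\int_0^\alpha\sin(\alpha-\beta)\;v(\sin r\,\sin\beta)\,d\beta,\label{u}
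\ee
and put $u=0$ at the poles. Then $0\leq u\leq1$. Formula (\ref{u}) is a spherical form of Darboux's integral formula for projective metrics in the plane \cite{Da}.

The function $u$ is smooth on the unit tangent bundle. Indeed, it vanishes for $\sin r<\delta$ and for $\alpha$ near $0$. For $\alpha$ near $\pi$, the upper limit in (\ref{u}) can be replaced by $\pi$. The symmetry $\beta\mapsto\pi-\beta$ then gives
\[ u=-\cos\alpha\int_0^\pi\sin\beta\;v(\sin r\,\sin\beta)\,d\beta, \]
and $\cos\alpha=dr(y)$ is smooth. At all other points $r$ and $\alpha$ are smooth.

Define
\be
F_\e(y):=|y|\,\Big(1-\e\,u\big(y/|y|\big)\Big).\label{Fe}
\ee
Choose $\e_0\leq1/20$ so small that $F_\e$ is strongly convex for $0<\e<\e_0$.

\begin{lem}\label{circles}
The geodesics of $F_\e$ are the great circles. Moreover, with $\theta=\alpha-\beta$ and $\ell=\sin r\,\sin\beta$,
\be
X^2u=2u+\int_0^\alpha\sin^3\theta\,\Big(\cos^2r\;v''(\ell)-\ell\,v'(\ell)-3v(\ell)\Big)\,d\beta.\label{X2}
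\ee
\end{lem}
{\it Proof}: Every $y$ is tangent to a great $2$-sphere through the poles. The orthogonal reflection fixing this $2$-sphere preserves $F_\e$. So the covector on the left of (\ref{Rap}) vanishes on the normal directions, and we may assume $n=2$. By continuity we may also assume $0<r<\pi$ and $0<\alpha<\pi$. Orient the sphere so that $\alpha$ is the oriented angle from $\pa_r$ to $y$.

Let $V$ generate the rotations of the fibers. Let $H$ be the horizontal lift of $y^\perp$, the vector $y$ rotated by $\pi/2$. On functions of $(r,\alpha)$ we have $V=\pa_\alpha$ and
\[ X=\cos\alpha\,\pa_r-\cot r\,\sin\alpha\,\pa_\alpha,\qquad H=-\sin\alpha\,\pa_r-\cot r\,\cos\alpha\,\pa_\alpha. \]
For $F_\e$, condition (\ref{Rap}) is equivalent to $XVu=Hu$.

Put $\psi=v(\ell)$, where for the moment $\ell=\sin r\,\sin\alpha$. Direct differentiation gives
\be
X\psi=0,\quad H\psi=-\cos r\;v',\quad XH\psi=V\psi,\quad H^2\psi=\cos^2r\;v''-\ell v'.\label{psi}
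\ee

Consider an integral
\[ I(y)=\int_0^\alpha\kappa(\theta)\,\chi(y_\theta)\,d\theta, \]
where $y_\theta$ is $y$ rotated by $-\theta$, and $\chi$ vanishes near the direction $\pa_r$. The integrand vanishes near $\theta=\alpha$, so the upper limit may be held fixed when we differentiate. Rotation commutes with parallel transport, and
\[ y=\cos\theta\;y_\theta+\sin\theta\;y_\theta^\perp,\qquad y^\perp=-\sin\theta\;y_\theta+\cos\theta\;y_\theta^\perp. \]
Therefore
\begin{align*}
XI&=\int_0^\alpha\kappa(\theta)\,(\cos\theta\;X\chi+\sin\theta\;H\chi)(y_\theta)\,d\theta,\\
HI&=\int_0^\alpha\kappa(\theta)\,(-\sin\theta\;X\chi+\cos\theta\;H\chi)(y_\theta)\,d\theta.
\end{align*}

Apply these rules to $u=\int\sin\theta\cdot\psi$ and $Vu=\int\cos\theta\cdot\psi$. By (\ref{psi}),
\[ XVu=\int\sin\theta\cos\theta\cdot H\psi=Hu, \]
which proves the first assertion. Likewise $Xu=\int\sin^2\theta\cdot H\psi$, and
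\[ X^2u=\int\sin^2\theta\cos\theta\cdot V\psi+\int\sin^3\theta\cdot H^2\psi. \]
Now $(V\psi)(y_\theta)=-{d\over d\theta}\psi(y_\theta)$. Integration by parts turns the first integral into $\int(2\sin\theta-3\sin^3\theta)\,\psi$, with no boundary terms. This is (\ref{X2}).
\qed

\begin{lem}\label{ineq}
$X^2u+{7\over2}\,u\geq0$.
\end{lem}
{\it Proof}: We distinguish two cases.

\medskip
\noindent{\bf Case 1}: $\sin^2r\leq1/2$. By (\ref{v}),
\[ \ell v'\leq\ell^2v''\leq\cos^2r\;v''. \]
Since $0\leq\sin^3\theta\leq\sin\theta$, formula (\ref{X2}) gives $X^2u\geq2u-3u=-u$.

\medskip
\noindent{\bf Case 2}: $\sin^2r\geq1/2$. Drop the term containing $v''$ in (\ref{X2}), and use the last inequality in (\ref{v}). We get
\[ X^2u\geq-3u-2\delta P,\qquad P:=\int_0^\alpha\sin^3\theta\;v'(\ell)\,d\beta. \]
It remains to show that $2\delta P\leq u/2$.

(i) Suppose $\alpha\leq\pi/4$. Then $\pa_\beta[v(\ell)]=\sin r\cos\beta\;v'\geq v'/2$ on the range of integration. Hence
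\[ P\leq2\int_0^\alpha\sin^3\theta\;\pa_\beta[v(\ell)]\,d\beta=6\int_0^\alpha\sin^2\theta\cos\theta\;v(\ell)\,d\beta\leq6u, \]
and $12\delta<1/2$.

(ii) Suppose $\alpha\geq\pi/4$. For $\pi/16\leq\beta\leq\pi/8$ we have $\pi/8\leq\theta\leq15\pi/16$. On this interval
\[ \sin\theta>{1\over6},\qquad \ell>{1\over8},\qquad v(\ell)\geq{(\ell-2\delta)^2\over2}>{1\over200}. \]
So $u\geq\pi/19200$. Since $P\leq\pi$, we obtain $2\delta P\leq\pi/50000<u/2$.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm1}}: Part (i) is contained in Lemma \ref{circles}.

Along a great circle of round speed one, put $F=1-\e u$. Then $19/20\leq F\leq1$. By Lemma \ref{ineq},
\[ F''=-\e X^2u\leq{7\over2}\,(1-F). \]
Substituting this into (\ref{Kproj}) yields
\[ (K-1)F^4\geq F^2-F^4-{7\over4}F(1-F)=F(1-F)\Big(F+F^2-{7\over4}\Big). \]
The last factor is greater than $1/10$. Thus $K\geq1$ everywhere, and $K>1$ wherever $u>0$. This happens, for instance, for $y=-\pa_r$ on the equator. Near the poles $F_\e$ is round and $K=1$. This proves (ii).

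Let $r(x)<\delta$, and let $c$ be any half great circle from $x$ to $-x$. The quantity $\sin r\,\sin\alpha$ is constant along $c$, so it is less than $\delta$. At the points of $c$ where $\alpha\leq\pi/2$, the integrand in (\ref{u}) therefore vanishes. At the points where $\alpha>\pi/2$, the function $r$ is decreasing along $c$. This can occur only where $r\leq r(x)$ or $r\geq\pi-r(x)$, and there $\sin r<\delta$.

So $u=0$ along $c$, and $c$ has $F_\e$-length $\pi$. By (i), every geodesic of $F_\e$ from $x$ to $-x$ begins with such a half great circle. Hence $d(x,-x)=\pi$, which proves (iii).
\qed

\bigskip

In these examples $K=1$ along each meridian from the north pole to the south pole, as Lemma \ref{radial} requires. The same geodesic meets flags with $K>1$ on its way back. Thus the north pole does not lie in $\A_1$, and the proof of Theorem \ref{thm2} breaks down at its first use of analyticity.

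Our examples are not reversible, so they do not decide the problem within the class of smooth reversible metrics. Also, the proof of Theorem \ref{thm2} uses the flag curvature bound in (\ref{pos}), and it does not cover the following case.

\medskip
\noindent{\bf Open Problem}: Does every real analytic Finsler metric with ${\bf Ric}\geq n-1$ and diameter $\pi$ have constant flag curvature?

\end{document}
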